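# Elastic Image Matching in Near-Linear and Sublinear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *elastic image matching*, also known as two-dimensional warping or discrete optical flow, every pixel of an image is assigned a displacement into a second image. The goal is to minimize an energy that charges for mismatched pixels and for differences between neighboring displacements. For images with $N$ pixels there are $\Theta(N^2)$ pairs of a pixel and a displacement, and the known approximation algorithms inspect all of them. We show that this is unnecessary. For bounded data costs, penalties that grow at least linearly, every fixed dimension $d\ge2$ and every constant $\varepsilon>0$, we prove:

- A warp whose energy is within a factor $(\log N)^{O(1/\varepsilon)}$ of the optimum can be found in time $O(N^{1+\varepsilon})$.
- Optimal energy at most $k$ can be distinguished from optimal energy more than $k\cdot(\log N)^{O(1/\varepsilon)}$ in time $O((N/k+k)\cdot N^{\varepsilon})$, without preprocessing. For general data costs this is optimal up to the factor $N^\varepsilon$ and polylogarithmic factors.

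We combine the precision sampling of Andoni, Krauthgamer and Onak (FOCS '10) with a rule that gives each part of the image its own search radius. An isoperimetric argument shows that these radii are small on average.

## 1 Introduction

Matching two images under an unknown non-rigid deformation is a basic task in motion estimation, medical image registration and character recognition. Its standard formulation goes back to Horn and Schunck [9]. Let $\Omega=\{0,\dots,n-1\}^d$ be a grid of $N=n^d$ pixels. A *warp* is a map $f:\Omega\to\mathbb Z^d$, which sends pixel $p$ of the first image to pixel $p+f(p)$ of the second. Its *energy* is

$$E(f)=\sum_{p\in\Omega}c(p,f(p))+\lambda\sum_{\{p,q\}\text{ adjacent}}\varphi\big(f(p)-f(q)\big),$$

and we write $\mathrm{OPT}=\min_fE(f)$. Here $\|\cdot\|$ denotes the maximum norm, and we make three assumptions.

- The *data cost* $c(p,s)\in[0,1]$ can be evaluated in constant time, and equals $1$ if $p+s\notin\Omega$. It is otherwise arbitrary. For grayscale images $X,Y$, a typical choice is $|X(p)-Y(p+s)|$.
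- The *penalty* $\varphi:\mathbb Z^d\to[0,\infty]$ is even, and satisfies $\varphi(0)=0$ and $\varphi(z)\ge\|z\|$. For some constant $A$, we have $\varphi(z)\le A$ whenever $\|z\|=1$.
- The *stiffness* $\lambda$ is at least $1$.

These penalties include total variation $\|z\|_1$ and the quadratic penalty $\|z\|_2^2$. Setting $\varphi(z)=\infty$ for $\|z\|>1$ enforces the local monotonicity and continuity constraints of two-dimensional warping [19]. Rescaling the terms of $E$ by constants changes approximation factors only by constants. Our algorithms therefore also handle any constant $\lambda>0$, any constant positive cost for leaving the frame, and edge weights between two positive constants.

For $d=1$ this problem is a close relative of edit distance, and dynamic programming solves it. For $d=2$, the dynamic program of Uchida and Sakoe [19] takes exponential time. Keysers and Unger [10] proved a closely related formulation NP-complete, and concluded that approximation algorithms or simplifications are needed. If $\varphi$ is a norm, the problem is a case of *metric labeling* and has a polynomial-time $O(\log N)$-approximation [12, 7].

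That algorithm reads the whole *cost volume*, that is, all $\Theta(N^2)$ relevant values $c(p,s)$. The size of this volume is also a practical obstacle. Chen and Koltun [6] optimize over all of it, and compute 1.3 billion entries for images already downsampled by a factor of three. Other methods prune the displacements heuristically [15] or refine a single warp locally, without a worst-case guarantee. See Table 1.

For strings, Andoni, Krauthgamer and Onak [2] obtained a polylogarithmic approximation in near-linear time. For images, to the best of our knowledge, no subquadratic-time algorithm was known to achieve even a factor $N^{o(1)}$. We consider the following question:

> *Can elastic image matching be approximated within a polylogarithmic factor in time close to the size of the images?*

**Table 1.** Algorithms for elastic image matching with unrestricted displacements.

| Source | Setting | Factor | Time |
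|---|---|---|---|
| Uchida, Sakoe [19] | $d=2$, continuity constraints | $1$ | $2^{O(\sqrt N)}$ |
| Kleinberg, Tardos [12], with [7] | $\varphi$ is a norm | $O(\log N)$ | polynomial, $\Omega(N^2)$ |
| Chen, Koltun [6] | $d=2$, separable $\varphi$ | no guarantee | $O(N^2)$ per iteration |
| *This work, Theorem 1* | as above, $d\ge2$ | $(\log N)^{O(1/\varepsilon)}$ | $O(N^{1+\varepsilon})$ |
| *This work, Theorem 2* | gap problem, $d\ge2$ | $(\log N)^{O(1/\varepsilon)}$ | $O((N/k+k)N^\varepsilon)$ |

**Our Results.** The answer is yes. Throughout, $d\ge2$ and $\varepsilon\in(0,1]$ are constants.

**Theorem 1 (Near-Linear Time).** *In time $O(N^{1+\varepsilon})$ we can compute a warp $f$ such that, with high probability, $E(f)\le(\log N)^{O(1/\varepsilon)}\cdot\mathrm{OPT}$.*

The algorithm never evaluates $\varphi$. Its output satisfies $\|f(p)-f(q)\|\le1$ for all adjacent pixels, and is good for all permitted penalties simultaneously.

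A multiplicative approximation needs time $\Omega(N)$, since it must detect a single mismatched pixel. Comparing the energy with a threshold can be much faster. The *$(k,K)$-gap problem* asks to distinguish $\mathrm{OPT}\le k$ from $\mathrm{OPT}>K$.

**Theorem 2 (Sublinear Time).** *For $1\le k\le N$, we can solve the $(k,\,k\cdot(\log N)^{O(1/\varepsilon)})$-gap problem in time $O((N/k+k)\cdot N^\varepsilon)$ with high probability.*

For comparison, consider edit distance of length-$n$ strings with a subpolynomial gap. Time $(n/k+k)n^{o(1)}$ is achieved in [4] after preprocessing one string, and time $O(n/k+k^{2+o(1)})$ is achieved in [3] without preprocessing. Both algorithms exploit that the costs come from comparing characters. Theorem 2 needs neither preprocessing nor such structure. In this generality, both terms of its running time are necessary.

**Theorem 3 (Lower Bound).** *Let $\lambda=1$, fix any permitted penalty, and let $1\le k\le K\le N/8^d$. Every algorithm that solves the $(k,K)$-gap problem for all data costs with probability at least $2/3$ evaluates $\Omega(N/K+k\cdot(k/K)^{d-1})$ data costs in the worst case.*

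With a different choice of parameters, the approximation factor and the overhead $N^\varepsilon$ in Theorems 1 and 2 both become $2^{O(\sqrt{\log N\log\log N})}$.

**Our Techniques.** We replace the grid by a tree of nested boxes and estimate the resulting dynamic program by precision sampling. For strings, both steps are due to Andoni, Krauthgamer and Onak [2]. We describe the sampling through a random tolerance at each node, as do Bringmann, Cassis, Fischer and Nakos [4]. The threshold estimator in Section 4.1 and its analysis appear in the initial estimates of [16]. We subtract an offset from it, so that its additive error is one-sided.

These tools reduce the number of pixels to inspect. Our main contribution is to reduce the number of displacements per pixel. We give a lazy algorithm that evaluates the sampled dynamic program exactly, and we bound its total search volume by the square of the energy. To handle penalties of superlinear growth, we use a discrete form of Lipschitz truncation [1] together with McShane's extension formula [14].

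**Further Related Work.** Hierarchies of movable boxes are used as matching heuristics in computer vision [11, 17]. Tian and Narasimhan [18] prove guarantees for hierarchical deformation estimation under assumptions relating appearance to deformation. Korman, Reichman and Tsur [13] give algorithms with sublinear query complexity and additive error for *affine* image matching. For strings, a recent manuscript [16] gives an almost-linear-time approximation scheme for edit distance.

**Future Directions.** We leave three questions open.

1. *Constant factor?* Can Theorem 1 be improved to a constant approximation? Our reduction to a tree already loses logarithmic factors.
2. *Truncated penalties?* If $\varphi$ is bounded, a small object can move far at little cost, and our bound on the search radii fails.
3. *Structured costs?* Theorem 3 concerns general data costs. Can the term $k$ be improved when $c(p,s)=|X(p)-Y(p+s)|$?

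## 2 Preliminaries

Two pixels are *adjacent* if they differ by one in exactly one coordinate. A *box* is a product of $d$ integer intervals. Hidden constants may depend on $d$ and $A$, and the final running times also hide constants depending on $\varepsilon$. We assume that $N$ is sufficiently large. *With high probability* means with probability $1-N^{-C}$ for any desired constant $C$. Arithmetic on costs and sampling a uniform integer take constant time.

Given a table $T$ on a box $Z$ and a weight $w>0$, its *distance transform* (see [8]) is

$$s\mapsto\min_{s'\in Z}\big(T(s')+w\|s-s'\|\big)\qquad(s\in Z).$$

It can be computed in time $O(|Z|\log(2|Z|))$ by running Dijkstra's algorithm on the graph that joins points of $Z$ at distance one.

**The Box Tree.** Fix an integer $2\le b\le n$, and set

$$B=b^d,\qquad h=\lceil\log_bn\rceil,\qquad\delta=\frac1{h+1}.$$

For $0\le j\le h$, cut each axis at the positions $\lceil in/b^j\rceil$, where $0\le i\le b^j$. The resulting nonempty boxes are the nodes at depth $j$. These partitions are nested, so they form a tree in which each node has at most $B$ children. The root is $\Omega$. The leaves all have depth $h$, and we identify them with the pixels. The algorithms generate nodes only when needed.

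For a node $v$ at depth $j$, let $|v|$ be its number of pixels and let $\ell_v=\lceil n/b^j\rceil$. All sides of $v$ have length between $\ell_v/2$ and $\ell_v$, and $\ell_{\mathrm{parent}(v)}\le b\ell_v$. The *weight* of a non-root node is $w_v=\lambda\ell_v^{d-1}$, and the root has weight $n^{d-1}$. Every node satisfies

$$w_v\ge1,\qquad w_v^d\ge|v|^{d-1},\qquad|v|\le n\,w_v.\tag{1}$$

## 3 Overview

### 3.1 A Sampled Dynamic Program

**First Ingredient: From the Grid to the Tree.** We give every box a displacement of its own. A box pays for deviating from its parent, at a rate proportional to its surface. Let $S=\{-n,\dots,n\}^d$.

**Definition 4 (Labelings).** *A* subproblem *$(r,a)$ consists of a node $r$ and an* anchor *$a\in S$. A* labeling *assigns a label $g(v)\in S$ to each node $v$ in the subtree of $r$. With the convention $g(\mathrm{parent}(r))=a$, its cost is*

$$\mathrm{cost}(g)=\sum_{p\in r}c(p,g(p))+\sum_vw_v\,\|g(v)-g(\mathrm{parent}(v))\|.$$

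*We write $G_r(a)$ for the minimum cost of a labeling.*

These values obey a simple recurrence. Set $F_p(s)=c(p,s)$ for a leaf $p$, and $F_v(s)=\sum_xG_x(s)$ for an internal node $v$, where $x$ ranges over its children. Then

$$G_v(s)=\min_{s'\in S}\big(F_v(s')+w_v\|s-s'\|\big).\tag{2}$$

Constant labelings show that $0\le G_v(s)\le F_v(s)\le|v|$. The following lemma, proved in Appendix A, lets us work only with the tree.

**Lemma 5 (Warps versus Labelings).**

1. *We have $G_\Omega(0)\le O(bh)\cdot\mathrm{OPT}$.*
2. *Given a labeling $g$ for $(\Omega,0)$, we can compute in time $O(N\log N)$ a warp $f$ with $E(f)\le O(h)\cdot\mathrm{cost}(g)$ and $\|f(p)-f(q)\|\le1$ for all adjacent $p,q$.*

**Second Ingredient: Precision Sampling.** Evaluating (2) everywhere takes about $N^2$ time. Suppose that we accept an additive error $t>0$ at a node $r$. We then assign a random *tolerance* $t_v$ to every node in its subtree, with $t_r=t$. A node $v$ is *pruned* if $t_v\ge|v|$, since zero is then an adequate estimate of $F_v$. It is *live* if no node on the path from $r$ to $v$, including $v$, is pruned.

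In Section 4.1 we define the tolerances and nonnegative *sampled tables* $\widetilde F_v,\widetilde G_v$. The tables are related by (2), and those at $r$ depend only on data costs of live pixels.

**Lemma 6 (Sampled Tables).**

1. *With probability $1-O(N^{-7})$, the tables are* accurate*: for all nodes $v$ in the subtree of $r$ and all $s\in S$,*
$$\frac{F_v(s)}{1+\delta}-t_v\le\widetilde F_v(s)\le(1+\delta)F_v(s),$$
*and the same holds with $G$ in place of $F$.*
2. *Each node $v$ is live with probability at most $(\log N)^{O(h)}\cdot|v|/t$.*

For the rest of this overview we ignore the overhead $(\log N)^{O(h)}$, which is at most $N^\varepsilon$ for a suitable polylogarithmic $b$. With $t=k$, only $N/k$ pixels are live. Each of them still has $\Theta(N)$ displacements, which leaves a running time of $N^2/k$.

### 3.2 How to Avoid Most Displacements?

Consider the plane. Moving a box of side $\ell$ by distance $\rho$ costs at least $\ell\rho$. Trying all displacements up to $\rho$ on all of its pixels takes time $\ell^2\rho^2$, which is the square of that cost. So if we knew how far each box moves in a labeling of cost $k$, we would need only $N+k^2$ entries of the cost volume. Sampling at rate $1/k$ would reduce this to $N/k+k$.

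We do not know these distances. As a substitute we use $G_v(a)/w_v$, where $a$ is the anchor of the *whole* subproblem. This number depends only on the subtree of $v$, so it can be estimated bottom-up. It also limits the search: if the parent's label is within distance $\rho$ of $a$, then the best label of $v$ is within distance $2\rho+G_v(a)/w_v$ of $a$. The next lemma shows that the substitute obeys the same quadratic bound, in every dimension $d\ge2$.

**Lemma 7 (Search Radii).** *Let $(r,a)$ be a subproblem and let $\kappa=G_r(a)$. There are numbers $R_v\ge0$, for the nodes $v$ in the subtree of $r$, that are nondecreasing along downward paths and satisfy*

$$G_v(a)\le w_vR_v\qquad\text{and}\qquad\sum_v|v|\,R_v^d\le(h+1)^{d+1}\kappa^2.$$

The algorithm uses $\widetilde G_v(a)$ in place of $G_v(a)$. This is why the upper bound in Lemma 6 has no additive term: sampling noise must not inflate the radii.

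### 3.3 How to Find the Warp?

One estimate sees too few pixels to label all of them. We therefore fix labels from the root downwards, with fresh estimates at every node. Charikar, Geri, Kim and Kuszmaul [5] similarly turn estimators into alignments for strings.

Consider a node $v$ whose subproblem has value $\kappa$ with $1\le\kappa\le|v|$. Choosing a good label needs a tolerance slightly below $\kappa$, and thus time about $|v|/\kappa+\kappa\le2|v|$. Summed over the tree, this is near-linear. Each level loses a factor $1+O(1/h)$, so the total loss is constant.

## 4 Our Algorithm in Detail

**Outline.** Sections 4.1 and 4.2 prove Lemmas 6 and 7. Section 4.3 evaluates the sampled tables, and Section 4.4 uses them to compute a labeling. Section 4.5 chooses $b$ and proves Theorems 1 and 2.

### 4.1 Sampled Tables

Set $\eta=\delta^2/6$ and $L=\lceil30\ln N/\eta\rceil$.

**Definition 8 (Tolerances and Sampled Tables).** *Given $r$ and $t>0$, set $t_r=t$. For each internal node $v$ in the subtree of $r$, let $\theta_v=t_v/(2L+2)$. For each child $x$ of $v$, draw $\xi_x$ independently and uniformly from $\{1/B,2/B,\dots,1\}$, and set*

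$$t_x=\eta\,\theta_v\xi_x,\qquad\psi_x(y)=\begin{cases}\max\{y,\theta_v\}&\text{if }y\ge\theta_v\xi_x,\\0&\text{otherwise.}\end{cases}$$

*If $v$ is pruned, set $\widetilde F_v=0$. If $v$ is an unpruned leaf, set $\widetilde F_v=F_v$. Otherwise set*

$$\widetilde F_v(s)=\max\Big\{0,\ \sum_x\psi_x\big(\widetilde G_x(s)\big)-\frac{t_v}2\Big\}.\tag{3}$$

*In all cases, $\widetilde G_v(s)=\min_{s'\in S}\big(\widetilde F_v(s')+w_v\|s-s'\|\big)$.*

Each $\psi_x$ is nondecreasing and satisfies $\psi_x(0)=0$. In particular, pruned children contribute nothing to (3).

**Lemma 9 (Threshold Sampling).** *Fix an internal node $v$ and numbers $y_x\ge0$ for its children. With probability at least $1-2N^{-10}$,*

$$(1-\eta)\sum_xy_x-\frac{t_v}2\le\sum_x\psi_x(y_x)\le(1+\eta)\sum_xy_x+\frac{t_v}2.$$

*Proof.* Condition on $t_v$, which is independent of the children's $\xi_x$, and write $\theta=\theta_v$. If $y_x\ge\theta$, then $\psi_x(y_x)=y_x$. Let $\sigma$ be the sum of the remaining $y_x$. Their contribution is $\theta Y$, where $Y$ is a sum of independent indicators with means $\lfloor By_x/\theta\rfloor/B$. There are at most $B$ children, so $\mu=\mathbb E(Y)$ satisfies $\sigma-\theta\le\theta\mu\le\sigma$.

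Let $D=\eta\mu+L$. Then $2\mu+D\le3D/\eta$, and the Chernoff bound gives

$$\Pr(|Y-\mu|\ge D)\le2\exp\Big(-\frac{D^2}{2\mu+D}\Big)\le2\exp(-\eta L/3)\le2N^{-10}.$$

Outside this event, $|\theta Y-\sigma|\le\eta\sigma+\theta(L+1)=\eta\sigma+t_v/2$. ∎

*Proof of Lemma 6.* We prove the two items separately.

*Accuracy.* Let $\beta=(1+\eta)/(1-\eta)$. For each internal node $v$, of height $j$, and each $s\in S$, apply Lemma 9 to the two deterministic vectors

$$y_x^+=\beta^{j-1}G_x(s),\qquad y_x^-=\frac{G_x(s)}{(1+\eta)\beta^{j-1}}.$$

There are $O(hN^2)$ applications, so all succeed with probability $1-O(N^{-7})$. Assume that they do. We show by induction on the height $j$ that

$$\beta^{-j}F_v(s)-t_v\le\widetilde F_v(s)\le\beta^jF_v(s)\qquad\text{for all }s\in S.\tag{4}$$

Adding the nonnegative distance terms and taking minima shows that (4) implies the same bounds for $\widetilde G_v$.

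For a pruned node, (4) holds because $F_v(s)\le|v|\le t_v$. It is immediate for an unpruned leaf. Now let $v$ be an unpruned internal node. For each child $x$, the induction hypothesis gives

$$(1+\eta)y_x^--\eta\theta_v\xi_x\le\widetilde G_x(s)\le y_x^+.$$

If $y_x^-\ge\theta_v\xi_x$, the left side is at least $y_x^-$. Otherwise $\psi_x(y_x^-)=0$. In both cases, monotonicity yields

$$\psi_x(y_x^-)\le\psi_x(\widetilde G_x(s))\le\psi_x(y_x^+).$$

Summing over $x$ and using Lemma 9, we obtain

$$\beta^{-j}F_v(s)-\frac{t_v}2\le\sum_x\psi_x(\widetilde G_x(s))\le\beta^jF_v(s)+\frac{t_v}2.$$

Together with (3), this proves (4). Finally, $\beta^h\le e^{3\eta h}\le e^{\delta/2}\le1+\delta$.

*Live Nodes.* We have $\mathbb E(1/\xi_x)=\sum_{i=1}^B1/i\le1+\ln B$. Let $\Lambda=(2L+2)(1+\ln B)/\eta$, which is $O(\log^6N)$. By independence, $\mathbb E(1/t_v)\le\Lambda^h/t$. A live node has $1/t_v>1/|v|$, so by Markov's inequality $v$ is live with probability at most $\Lambda^h|v|/t$. ∎

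### 4.2 Search Radii

*Proof of Lemma 7.* Fix an optimal labeling $g$ for $(r,a)$. Let $\kappa_v$ be the cost it incurs in the subtree of $v$, including the term for the edge from $v$ to its parent. We use three facts:

- By optimality, $\kappa_v=G_v(g(\mathrm{parent}(v)))\le|v|$.
- The values $\kappa_v$ on any one level sum to at most $\kappa$.
- We have $\|g(v)-g(\mathrm{parent}(v))\|\le\kappa_v/w_v$.

Define $R_v=\sum_u\kappa_u/w_u$, where $u$ ranges over the path from $r$ to $v$, including both ends. These numbers are nondecreasing downwards. The third fact gives $\|g(\mathrm{parent}(v))-a\|\le R_v-\kappa_v/w_v$. Using the restriction of $g$ as a labeling for $(v,a)$, we get

$$G_v(a)\le\kappa_v+w_v\|g(\mathrm{parent}(v))-a\|\le w_vR_v.$$

For the second claim, (1) and the first fact imply

$$|u|\Big(\frac{\kappa_u}{w_u}\Big)^d\le\kappa_u^2\Big(\frac{\kappa_u}{|u|}\Big)^{d-2}\le\kappa_u^2.$$

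This is the step that needs $d\ge2$. By convexity, $R_v^d\le(h+1)^{d-1}\sum_u(\kappa_u/w_u)^d$, with the sum over the same path as before. The sizes of all nodes in the subtree of $u$ add up to at most $(h+1)|u|$. Exchanging the sums therefore gives

$$\sum_v|v|R_v^d\le(h+1)^d\sum_u|u|\Big(\frac{\kappa_u}{w_u}\Big)^d\le(h+1)^d\sum_u\kappa_u^2\le(h+1)^{d+1}\kappa^2,$$

where the last step uses the second fact. ∎

### 4.3 Evaluating the Sampled Tables

Fix a subproblem $(r,a)$, and let $S(\rho)=\{s\in S:\|s-a\|\le\rho\}$. This set is a box. Algorithm 1 computes $\widetilde F_v$ on $S(\rho)$, given the values $m_x=\widetilde G_x(a)$ below $v$. Algorithm 2 finds these values bottom-up. It doubles a radius until the answer is certified, as in Ukkonen's edit distance algorithm [20].

---
**Algorithm 1:** $\mathrm{Table}(v,\rho)$

**Input:** A live node $v$, a radius $\rho\ge1$, and $m_x=\widetilde G_x(a)$ for all live proper descendants $x$ of $v$
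**Output:** $\widetilde F_v(s)$ for all $s\in S(\rho)$

1. If $v$ is a leaf, return $c(v,s)$ for all $s\in S(\rho)$.
2. For each live child $x$ of $v$:
   - Set $\rho_x=2\rho+m_x/w_x$ and call $\mathrm{Table}(x,\rho_x)$.
   - Compute the distance transform of the result with weight $w_x$. Use its restriction to $S(\rho)$ as $\widetilde G_x$.
3. Return the values (3) for all $s\in S(\rho)$.

---
**Algorithm 2:** $\mathrm{Estimate}(r,a,t)$

**Input:** A subproblem $(r,a)$ and a tolerance $0<t\le|r|$
**Output:** $m=\widetilde G_r(a)$, and a label $s$ with $\widetilde F_r(s)+w_r\|s-a\|=m$

1. Sample the tolerances from $r$ downwards, stopping at pruned nodes. If $r$ is pruned, return $(0,a)$.
2. For each live node $v$, children before parents, and for $\rho=1,2,4,\dots$:
   - Call $\mathrm{Table}(v,\rho)$.
   - Find $s\in S(\rho)$ minimizing $\widetilde F_v(s)+w_v\|s-a\|$, and let $m$ be the minimum.
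   - If $m\le w_v\rho$, store $(m_v,s_v)=(m,s)$ and proceed to the next node.
3. Return $(m_r,s_r)$.
---

**Lemma 10 (Correctness of Algorithms 1 and 2).** *For every choice of the tolerances, both algorithms return the specified output. The loop for $v$ in Algorithm 2 stops once $\rho\ge\widetilde G_v(a)/w_v$.*

*Proof.* For Algorithm 1 we use induction on the height. It suffices to show that the restricted distance transforms miss no minimizer. Let $x$ be a live child, let $s\in S(\rho)$, and let $s'\in S$ attain the minimum defining $\widetilde G_x(s)$. The table $\widetilde F_x$ is nonnegative and $\widetilde G_x$ is $w_x$-Lipschitz, so

$$w_x\|s-s'\|\le\widetilde G_x(s)\le\widetilde G_x(a)+w_x\|s-a\|\le m_x+w_x\rho.$$

Hence $\|s'-a\|\le2\rho+m_x/w_x=\rho_x$.

For Algorithm 2, the case of a pruned $r$ is clear. Otherwise we use induction along the processing order, which ensures that each call to Algorithm 1 has correct inputs. Every label outside $S(\rho)$ has objective value greater than $w_v\rho$. So if $m\le w_v\rho$, then $m$ is the global minimum $\widetilde G_v(a)$. Conversely, if $\rho\ge\widetilde G_v(a)/w_v$, then $S(\rho)$ contains a global minimizer and the test succeeds. ∎

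**Lemma 11 (Running Time of Algorithm 2).** *There is a quantity $Q=b^d(\log N)^{O(h)}$ with the following property. For every input $(r,a,t)$, with $\kappa=G_r(a)$, there is a nonnegative random variable $Z$ such that*

$$\mathbb E(Z)\le Q\cdot\frac{|r|+\kappa^2}t,$$

*and Algorithm 2 takes time at most $Z$ whenever the tables are accurate.*

*Proof.* Take the numbers $R_v$ from Lemma 7. They do not depend on the tolerances. If the tables are accurate, every live node satisfies $m_v\le2G_v(a)$. With Lemma 7 and (1), this gives

$$m_v/w_v\le2R_v\qquad\text{and}\qquad m_v/w_v\le2n.$$

By Lemma 10, the loop for $v$ has $O(\log N)$ iterations, all with $\rho\le1+4R_v$.

Fix a live node $x$. It receives one call of Algorithm 1 per iteration at $x$ or at an ancestor of $x$. These are $O(h\log N)$ calls. Consider a chain of recursive calls ending at $x$, with radii $\rho_0,\rho_1,\dots$. All nodes $u$ on the chain have $R_u\le R_x$. Hence $\rho_0\le1+4R_x$ and $\rho_{i+1}\le2\rho_i+2R_x$, and by induction

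$$\rho_i+2R_x\le2^i(1+6R_x).$$

Every table computed at $x$ thus has $O(2^{dh}(1+R_x^d))$ entries.

We charge a call at $x$ for evaluating (3), and for the distance transform or minimization that its caller applies to its output. This is $O(B\log N)$ time per entry. Sampling the tolerances takes $O(B)$ time per live node. So the total time is at most

$$Z=O(1)+O(B\,h\,2^{dh}\log^2N)\cdot\sum_{x\text{ live}}(1+R_x^d).$$

We use this formula to define $Z$ for all outcomes, accurate or not. By Lemmas 6 and 7,

$$\mathbb E\sum_{x\text{ live}}(1+R_x^d)\le\frac{(\log N)^{O(h)}}t\sum_x|x|(1+R_x^d)\le\frac{(\log N)^{O(h)}}t\Big((h+1)|r|+(h+1)^{d+1}\kappa^2\Big).$$

Since $t\le|r|$, the additive constant in $Z$ is absorbed as well. ∎

### 4.4 Computing a Labeling

Algorithm 3 chooses labels from the top down. Each call to Algorithm 2 uses fresh randomness, and we say that the call is *accurate* if its tables are.

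---
**Algorithm 3:** $\mathrm{Label}(v,a)$

**Input:** A subproblem $(v,a)$
**Output:** A labeling $g$ for $(v,a)$

1. If $\sum_{p\in v}c(p,a)\le1$, set $s=a$.
2. Otherwise, for $t=|v|,|v|/2,|v|/4,\dots$, compute $(m,s)=\mathrm{Estimate}(v,a,t)$ until $t\le\delta m$.
3. Set $g(v)=s$, and call $\mathrm{Label}(x,s)$ for each child $x$ of $v$.
---

**Lemma 12 (Correctness of Algorithm 3).** *If $\mathrm{Label}(\Omega,0)$ terminates and all its calls to Algorithm 2 are accurate, then its labeling has cost at most $e^3\cdot G_\Omega(0)$.*

*Proof.* We first show that the label $s$ chosen for any subproblem $(v,a)$ satisfies

$$F_v(s)+w_v\|s-a\|\le(1+\delta)^3G_v(a).\tag{5}$$

In Step 1 we have $F_v(a)\le1$, whereas every other label has objective value at least $w_v\ge1$. So $s=a$ is optimal. In Step 2, accuracy and the stopping condition give

$$F_v(s)+w_v\|s-a\|\le(1+\delta)(m+t)\le(1+\delta)^2m\le(1+\delta)^3G_v(a).$$

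We claim that at height $j$ the output has cost at most $(1+\delta)^{3(j+1)}G_v(a)$. For leaves, this is (5). For an internal node, the induction hypothesis bounds the cost by

$$w_v\|s-a\|+(1+\delta)^{3j}\sum_xG_x(s)\le(1+\delta)^{3j}\big(F_v(s)+w_v\|s-a\|\big),$$

and (5) completes the step. At the root, $(1+\delta)^{3(h+1)}\le e^3$. ∎

**Lemma 13 (Running Time of Algorithm 3).** *With probability at least $2/3$, all calls to Algorithm 2 made by $\mathrm{Label}(\Omega,0)$ are accurate and the total time is $O(QNh^2\log N)$.*

*Proof.* Step 1 takes $O(|v|)$ time per node, and $O(hN)$ time in total.

Suppose that $(v,a)$ reaches Step 2, and let $\kappa=G_v(a)$. The labeling that is constantly $a$ costs more than $1$, and every other labeling pays at least $1$ for some change of label. Hence $1\le\kappa\le|v|$. An accurate call with $t\le\delta\kappa/4$ returns $m\ge\kappa/2-t\ge\kappa/4$, and so ends the loop.

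Consequently, as long as all earlier calls were accurate, each call at $v$ has $t\ge\delta\kappa/8\ge\delta/8$. There are $O(\log N)$ such values of $t$. Conditioned on the preceding execution, the variable $Z$ of such a call satisfies

$$\mathbb E(Z)\le\frac{8Q}\delta\Big(\frac{|v|}\kappa+\kappa\Big)\le\frac{16Q|v|}\delta.$$

Consider all calls up to and including the first inaccurate one, if there is one. There are $O(hN\log N)$ of them, so by Lemma 6 they are all accurate with probability $1-o(1)$. The sum of their variables $Z$ has expectation at most

$$\sum_vO(Q|v|h\log N)=O(QNh^2\log N).$$

By Markov's inequality, the sum is at most ten times this bound with probability at least $9/10$. When both events hold, Lemma 11 gives the claimed time. ∎

### 4.5 Proof of the Main Theorems

Set $b=\min\{n,\lceil(\log N)^{C/\varepsilon}\rceil\}$ for a sufficiently large constant $C$. Then $h\le1+\varepsilon\log N/(C\log\log N)$, and therefore

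$$Q\le N^{\varepsilon/2}(\log N)^{O(1/\varepsilon)},\qquad bh^2\le(\log N)^{O(1/\varepsilon)}.$$

For the alternative trade-off stated in the introduction, take $b=2^{\Theta(\sqrt{\log N\log\log N})}$ instead.

*Proof of Theorem 1.* Run $\mathrm{Label}(\Omega,0)$ independently $O(\log N)$ times, and abort any run that exceeds the time bound of Lemma 13. Compute the cost of each completed labeling exactly, in time $O(hN)$, and keep the cheapest. If no run completes, use the all-zero labeling.

By Lemmas 12 and 13, the chosen labeling has cost at most $e^3G_\Omega(0)$ with high probability. Lemma 5 turns it into a warp of energy

$$O(h)\cdot G_\Omega(0)\le O(bh^2)\cdot\mathrm{OPT}.$$

The total time is $O(QNh^2\log^2N)=O(N^{1+\varepsilon})$. ∎

*Proof of Theorem 2.* Write $\kappa=G_\Omega(0)$. By Lemma 5, there are constants $C_1,C_2\ge1$ with $\kappa\le C_1bh\cdot\mathrm{OPT}$ and $\mathrm{OPT}\le C_2h\kappa$. Set

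$$k'=C_1bhk,\qquad K=C_2h(4k'+2k)=O(bh^2)\cdot k.$$

Run $\mathrm{Estimate}(\Omega,0,k)$ for at most $10Q(N+k'^2)/k$ steps. Accept if it finishes with $m\le2k'$, and reject otherwise.

- Suppose $\mathrm{OPT}\le k$, so that $\kappa\le k'$. By Lemmas 6 and 11 and Markov's inequality, with probability $9/10-o(1)$ the call is accurate and finishes in time. Then $m\le2\kappa\le2k'$, and we accept.
- Suppose $\mathrm{OPT}>K$, so that $\kappa>4k'+2k$. With probability $1-o(1)$ the call is accurate. It is then either aborted or returns $m\ge\kappa/2-k>2k'$, and we reject.

The majority of $O(\log N)$ independent runs is correct with high probability. The total time is $O(Qb^2h^2\log N)\cdot(N/k+k)=O((N/k+k)N^\varepsilon)$. ∎

## References

1. E. Acerbi and N. Fusco. Semicontinuity problems in the calculus of variations. *Arch. Rational Mech. Anal.* 86, 1984.
2. A. Andoni, R. Krauthgamer and K. Onak. Polylogarithmic approximation for edit distance and the asymmetric query complexity. *FOCS*, 2010.
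3. K. Bringmann, A. Cassis, N. Fischer and T. Kociumaka. Faster sublinear-time edit distance. *SODA*, 2024.
4. K. Bringmann, A. Cassis, N. Fischer and V. Nakos. Improved sublinear-time edit distance for preprocessed strings. *ICALP*, 2022.
5. M. Charikar, O. Geri, M. P. Kim and W. Kuszmaul. On estimating edit distance: Alignment, dimension reduction, and embeddings. *ICALP*, 2018.
6. Q. Chen and V. Koltun. Full Flow: Optical flow estimation by global optimization over regular grids. *CVPR*, 2016.
7. J. Fakcharoenphol, S. Rao and K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. *J. Comput. Syst. Sci.* 69, 2004.
8. P. F. Felzenszwalb and D. P. Huttenlocher. Distance transforms of sampled functions. *Theory of Computing* 8, 2012.
9. B. K. P. Horn and B. G. Schunck. Determining optical flow. *Artificial Intelligence* 17, 1981.
10. D. Keysers and W. Unger. Elastic image matching is NP-complete. *Pattern Recognition Letters* 24, 2003.
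11. J. Kim, C. Liu, F. Sha and K. Grauman. Deformable spatial pyramid matching for fast dense correspondences. *CVPR*, 2013.
12. J. Kleinberg and É. Tardos. Approximation algorithms for classification problems with pairwise relationships: Metric labeling and Markov random fields. *J. ACM* 49, 2002.
13. S. Korman, D. Reichman and G. Tsur. Tight approximation of image matching. arXiv:1111.1713, 2011.
14. E. J. McShane. Extension of range of functions. *Bull. Amer. Math. Soc.* 40, 1934.
15. M. Menze, C. Heipke and A. Geiger. Discrete optimization for optical flow. *GCPR*, 2015.
16. OpenAI. An almost-linear approximation scheme for edit distance. Preprint, github.com/openai/math, 2026.
17. J. Revaud, P. Weinzaepfel, Z. Harchaoui and C. Schmid. DeepMatching: Hierarchical deformable dense matching. arXiv:1506.07656, 2015.
18. Y. Tian and S. G. Narasimhan. Hierarchical data-driven descent for efficient optimal deformation estimation. *ICCV*, 2013.
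19. S. Uchida and H. Sakoe. An efficient two-dimensional warping algorithm. *IEICE Trans. Inf. Syst.* E82-D, 1999.
20. E. Ukkonen. Algorithms for approximate string matching. *Information and Control* 64, 1985.

## A Proofs of Lemma 5 and Theorem 3

*Proof of Lemma 5.* We treat the two directions in turn.

*From a Warp to a Labeling.* For a warp $f$ and a set $U\subseteq\Omega$, write

$$D(U)=\sum_{p\in U}c(p,f(p)),\qquad V(U)=\sum_{\{p,q\}\subseteq U\text{ adjacent}}\|f(p)-f(q)\|.$$

Take an optimal warp and clamp each coordinate to $[-n,n]$. This does not increase $V$. It does not change $D$, because every affected pixel leaves the frame both before and after. We obtain $f:\Omega\to S$ with $D(\Omega)+\lambda V(\Omega)\le\mathrm{OPT}$.

For each node $v$, independently choose a uniform pixel $p_v\in v$, and set $g(v)=f(p_v)$. The data cost of $g$ is $D(\Omega)$. We bound its other terms in expectation.

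Let $u$ be an internal node, and let $p,q\in u$ be independent and uniform. Walk from $p$ to $q$ by correcting one coordinate at a time. The $i$-th segment lies on a uniformly random line of $u$ in direction $i$, and there are at least $|u|/\ell_u$ such lines. Hence

$$\sum_{x\text{ child of }u}\frac{|x|}{|u|}\,\mathbb E\|g(x)-g(u)\|=\mathbb E\|f(p)-f(q)\|\le\frac{\ell_u}{|u|}V(u).$$

Since $|x|\ge(\ell_x/2)^d$ and $\ell_u\le b\ell_x$, we have $w_x\le2^d\lambda b|x|/\ell_u$. It follows that

$$\sum_{x\text{ child of }u}w_x\,\mathbb E\|g(x)-g(u)\|\le2^db\,\lambda V(u).$$

The nodes on one level are disjoint, so all non-root nodes together contribute at most $2^dbh\,\lambda V(\Omega)$.

For the root, consider a line $U$ of $\Omega$ in direction $i$, and let $M=\max_{p\in U}|f_i(p)|\le n$. We claim that $M\le V(U)+D(U)$. If $M>V(U)$, then on all of $U$ the coordinate $f_i$ has one sign and magnitude at least $M-V(U)$. So $M-V(U)$ pixels at one end of $U$ leave the frame, and each costs $1$. This proves the claim. Summing it over the $n^{d-1}$ lines in each direction gives

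$$w_\Omega\,\mathbb E\|g(\Omega)\|\le n^{d-1}\sum_{i=1}^d\mathbb E|f_i(p_\Omega)|\le V(\Omega)+d\,D(\Omega).$$

Altogether, $G_\Omega(0)\le\mathbb E(\mathrm{cost}(g))\le O(bh)\cdot\mathrm{OPT}$.

*From a Labeling to a Warp.* For a non-root node $v$, let $\Delta_v=g(v)-g(\mathrm{parent}(v))$. Call a pixel *bad* if, for some non-root node $v$ containing it, its distance to $\mathbb Z^d\setminus v$ is at most $2h\|\Delta_v\|$. Call all other pixels *good*. A node $v$ makes at most $4dh\|\Delta_v\|\ell_v^{d-1}$ pixels bad. So the number $M$ of bad pixels satisfies

$$\lambda M\le4dh\cdot\mathrm{cost}(g).$$

If there is no good pixel, return $f=0$, whose energy is at most $N=M$.

Otherwise, let $p\ne q$ be good. The difference $g(p)-g(q)$ is a signed sum of the vectors $\Delta_v$ over the nodes that contain exactly one of $p$ and $q$. There are at most $2h$ such nodes. Each satisfies $2h\|\Delta_v\|<\|p-q\|$, because the pixel it contains is good. Therefore

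$$\|g(p)-g(q)\|<\|p-q\|.\tag{6}$$

In particular, adjacent good pixels have equal labels. Define $f$ coordinatewise by McShane's formula

$$f_i(p)=\min_{q\text{ good}}\big(g_i(q)+\|p-q\|\big).$$

This warp is integer-valued and $1$-Lipschitz, and by (6) it agrees with $g$ on good pixels. So only edges incident to a bad pixel incur a penalty, each at most $\lambda A$. We conclude that

$$E(f)\le\mathrm{cost}(g)+M+2dA\lambda M=O(h)\cdot\mathrm{cost}(g).$$

The bad pixels can be found in time $O(hN)$ by testing each pixel against its ancestors. Each $f_i$ is one distance transform, of the table that equals $g_i$ on good pixels and $\infty$ elsewhere. The total time is $O(N\log N)$. ∎

*Proof of Theorem 3.* We use the standard block sensitivity argument. Suppose that a base instance has $M$ modifications, each of which flips the required answer, and that they alter pairwise disjoint sets of entries of $c$. On the base instance, the algorithm must read from each of these sets with probability at least $1/3$. It therefore makes at least $M/3$ evaluations in expectation.

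*The Term $N/K$.* In the base instance, let $c(p,s)=0$ whenever $p+s\in\Omega$, so that $\mathrm{OPT}=0$. Choose $\Omega(N/K)$ disjoint sets of $\lfloor K\rfloor+1$ pixels. Raising all data costs of the pixels in one set to $1$ makes $\mathrm{OPT}>K$.

*The Term $k(k/K)^{d-1}$.* Let $\ell=\lfloor K^{1/d}\rfloor+1$. Then $K<\ell^d$ and $\ell\le2K^{1/d}\le n/4$. Let $P=\{\ell,\dots,2\ell-1\}^d$. In the base instance, pixels of $P$ cost $1$ under every displacement, and other pixels cost $0$ whenever they stay in the frame. Thus $\mathrm{OPT}\ge\ell^d>K$.

Set $C=4d^23^{d-1}A$ and $\rho=\lfloor k/(C\ell^{d-1})\rfloor$, and note that $\rho\le\ell$. For each $\sigma\in\{0,\dots,\rho\}^d$, modify the instance by setting $c(p,\sigma)=0$ for all $p\in P$. These modifications alter disjoint sets of entries, and their number is

$$(\rho+1)^d\ge\Big(\frac k{C\ell^{d-1}}\Big)^d=\Omega\Big(\frac{k^d}{K^{d-1}}\Big).$$

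It remains to show that each modified instance has $\mathrm{OPT}\le k$. Consider the warp

$$f_i(p)=\max\{0,\ \sigma_i-\mathrm{dist}(p,P)\},$$

with distance in the maximum norm. It equals $\sigma$ on $P$ and keeps every pixel in the frame, so its data cost is zero. It is $1$-Lipschitz, and every edge on which it changes has an endpoint at distance between $1$ and $\rho$ from $P$. The number of such pixels is at most $(\ell+2\rho)^d-\ell^d\le2d\rho(3\ell)^{d-1}$. Each has at most $2d$ incident edges, so $E(f)\le C\rho\ell^{d-1}\le k$. ∎
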